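\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[comma,sort&compress]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bD}{\boldsymbol D}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bzero}{\boldsymbol 0}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\vep}{\varepsilon}
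\newcommand{\vto}{\stackrel{v}{\to}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Tauberian Theory and Nonlinear Preferential Attachment]{Tauberian Theory for Nonlinear Birth Processes with Application to Joint Power Laws in Preferential Attachment Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the joint tail of the degree vector in preferential attachment networks with $d$ edge types, when each weight is a smooth, positive, asymptotically homogeneous function of all $d$ degrees. The main hypothesis, structural stability of an associated flow, is generic for $d=2,3$. The tail index is given by a topological pressure. In- and out-degree are always jointly regularly varying, in the standard or the nonstandard sense, while with three edge types regular variation can fail. The proof continues a Mellin transform to the complex plane and applies a Tauberian theorem.
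\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We address two questions. (i) How can the joint tail of a degree vector be extracted from a transform for which no formula is available? (ii) Which attachment rules produce jointly regularly varying degrees, and what determines the tail index and the tail measure?

Tauberian theorems turn information about a transform into information about a tail; see \cite{korevaar}. \cite{RS} proved such a theorem for nonstandard multivariate regular variation, with the aim of handling networks that lack a convenient probabilistic representation. Their application, to the directed model of \cite{BBCR}, still starts from an explicit generating function. That function can be computed because the attachment weights are affine in the degrees.

As far as we know, the existing proofs of joint regular variation under preferential attachment all concern affine weights. The model of \cite{BBCR} has a tail measure with a density on the whole quadrant \citep{SRTDWW}. Reciprocal edges collapse the tail measure onto one ray \citep{WR22} or onto finitely many \citep{WR24}, and \cite{JZ} study the degrees of several nodes jointly. Weights that depend nonlinearly on the whole degree vector were proposed for multiplex networks by \cite{NBLB}. For trees with such weights the limiting degree frequencies can be obtained from branching processes \citep{RTV,rosengren}, but this leaves the joint tail undetermined.

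Here a node with degree vector $\bx\in\Z_+^d$ attracts an edge of type $i$ with weight $f_i(\bx)\sim F_i(\bx)$, where $F_i$ is smooth and positive and
$$F_i(t^{a_1}x_1,\dots,t^{a_d}x_d)=t^{a_i}F_i(\bx).$$
The equation $\dot\bx=F(\bx)$ induces a flow on directions, which we assume to be structurally stable. We obtain the exact asymptotics of the joint tail (Theorem \ref{t:main}). The $i$th degree has tail index $\alpha/a_i$, where
\begin{equation}\label{e:intro}
\alpha=\min_\pi\Bigl\{\int V\,d\pi+\ell^+(\pi)-h(\pi)\Bigr\}.
\end{equation}
In this formula $\pi$ ranges over the ergodic invariant laws of the flow, $\ell^+$ is the sum of the positive Lyapunov exponents, $h$ is entropy, and $1/V$ is the growth exponent of a node whose degree vector points in a given direction. The degree vector is regularly varying if the minimum is attained only on equilibria or mixing sets. If it is attained only on one closed orbit, the tail is log-periodic and regular variation typically fails.

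For in- and out-degree ($d=2$) this settles the generic case for every pair of scaling exponents. Joint regular variation always holds, and the angular measure is generically either a point mass or an explicit density on a proper subinterval (Corollary \ref{c:two}). The second alternative gives a network mechanism for the strong asymptotic dependence of \cite{DR}. It also gives networks with linearly growing weights in which the largest degree outgrows the degree of every fixed node by a power of the network size. For $d\ge3$ our method requires that the $d-1$ smallest exponents $a_i$ differ by a factor less than two, which includes the standard case.

The direction of a growing degree vector is a nonlinear urn, whose almost sure behavior and large deviations are studied in \cite{HLS,benaim,franchini}. The tail depends on polynomially rare histories of this urn, and we need their probabilities up to a factor $1+o(1)$. We show that the Mellin transform of the degree law is meromorphic in the plane, with poles at translates of the Pollicott--Ruelle resonances of the flow. For deterministic flows, the microlocal theory of these resonances is due to \cite{FS}, \cite{DG16,DG18} and \cite{meddane}, and the link between pressure and escape rates goes back to \cite{BR}. \cite{DZ} proved that resonances of Anosov flows are stable under a small diffusion. The main new step here is a regularity estimate for a process on a lattice (Lemma \ref{l:smooth} and Proposition \ref{p:apriori}), which makes that theory applicable to degrees.

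Section \ref{sec:mrv} fixes terminology. Section \ref{sec:taub} contains the Tauberian theorem, and Section \ref{sec:mellin} verifies its hypotheses for nonlinear birth processes. Section \ref{sec:appl} describes the network, proves the main theorem and works out examples.

\section{Multivariate regular variation}\label{sec:mrv}
Let $d\geq2$ and $\mathbb E=[0,\infty]^d\setminus\{\bzero\}$. We call a random vector $\bD\ge\bzero$ \emph{regularly varying} if $tP[\bD/\bb(t)\in\cdot\,]\vto\nu$ on $\mathbb E$ for some scaling functions $b_i(t)\to\infty$, where $\nu$ has no mass at infinity and $\nu\{\bx:x_i>1\}>0$ for each $i$. Every coordinate then has a regularly varying tail. The variation is standard when the $b_i$ can be taken equal.

Fix exponents $0<a_1\le\dots\le a_d=1$ and put $I=\{i:a_i=1\}$. For $u\in\R^{d-1}$ let
$$\by(u)=\Bigl(u_1,\dots,u_{d-1},\,1-\sum_{i\in I\setminus\{d\}}u_i\Bigr).$$
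Each point of $(0,\infty)^d$ is uniquely of the form $r^{\ba}\by(u)$, and we use $(r,u)$ as polar coordinates. Suppose that, for some $\alpha>0$ and $m\ge1$,
\begin{equation}\label{e:rv}
t^\alpha(\log t)^{1-m}P[t^{-\ba}\bD\in\cdot\,]\vto\nu\ne0,
\end{equation}
with $\nu$ carried by $(0,\infty)^d$. Then $\bD$ is regularly varying, $D_i$ has tail index $\alpha/a_i$, and $\nu$ is the product of $r^{-\alpha-1}dr$ and an \emph{angular measure} in $u$. For $d=2$, dependence is called \emph{full} if the angular measure is a point mass and \emph{strong} if it is carried by a proper subinterval \citep{DR}.

\subsection{Notation.}
$$
\begin{array}{ll}
t^{\ba}\bx,\ |\bx| & (t^{a_1}x_1,\dots,t^{a_d}x_d)\text{ and }\sum_ix_i,\text{ for }\bx\in\R_+^d.\\[1mm]
\be_i & \text{The $i$th unit vector of $\R^d$.}\\[1mm]
U(\bx) & \text{The direction }(x_i/|\bx|^{a_i})_{i<d}\in\R^{d-1}.\\[1mm]
\la v,g\ra & \text{A measure or distribution $v$ applied to a function $g$.}\\[1mm]
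\|\cdot\|,\ H^k & \text{The norm of $L^2(\R^{d-1})$ and the Sobolev spaces.}\\[1mm]
\WF(v) & \text{The wavefront set of $v$.}\\[1mm]
O(n^{-\infty}) & O(n^{-k})\text{ for every }k.\\[1mm]
v_n\approx v_n' & v_n-v_n'=O(n^{-\infty})\text{ in every }H^k.\\[1mm]
c,\ C & \text{Positive constants that may change from line to line.}
\end{array}
$$
A function $G$ on $\R_+^d\setminus\{\bzero\}$ is \emph{homogeneous of degree $s$} if $G(t^{\ba}\bx)=t^sG(\bx)$. Smooth means $C^\infty$ up to the boundary.

\section{A Tauberian theorem allowing oscillation}\label{sec:taub}
We need a version of the Wiener--Ikehara theorem for measures that permits several poles on the critical line. The proof uses Wiener's classical device of band-limited kernels \citep[Chapter III]{korevaar}.

\subsection{Assumptions}
Let $\eta_n$ be finite measures on a compact set $K\subset\R^{d-1}$ such that, for each smooth $g$,
\begin{equation}\label{e:slow}
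|\la\eta_{n+1}-\eta_n,g\ra|\le C_g\,n^{-1}\eta_n(K)+O(n^{-\infty}).
\end{equation}
Suppose that the Mellin transforms
\begin{equation}\label{e:M}
M_g(z)=\sum_n n^{z-1}\la\eta_n,g\ra
\end{equation}
converge for $\re z<\alpha$ and are meromorphic near the line $\re z=\alpha$. Suppose that their poles on this line lie in $\alpha+i\Omega$ for a locally finite set $\Omega\subset\R$, and that $M_1$ has a pole of order $m\ge1$ at $\alpha$. Since $|M_g(z)|\le\sup_K|g|\,M_1(\re z)$, no pole on the line has higher order, and we may set
$$c_\omega(g)=\lim_{\zeta\downarrow0}\frac{\zeta^m}{(m-1)!}M_g(\alpha+i\omega-\zeta).$$

\subsection{Poles of the transform determine the measures.}
\begin{prop}\label{p:taub}
There are measures $\mu_s$, $s\in\R$, on $K$, with masses bounded away from $0$ and $\infty$, such that for continuous $g$
$$n^\alpha(\log n)^{1-m}\la\eta_n,g\ra-\la\mu_{\log n},g\ra\to0 .$$
The function $s\mapsto\la\mu_s,g\ra$ is almost periodic. For smooth $g$ its Fourier series is $\sum_{\omega\in\Omega}c_\omega(g)e^{-i\omega s}$.
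\end{prop}

\begin{proof}
Let $g$ be smooth. Take a Schwartz function $k\ge0$ of integral one whose Fourier transform $\hat k$ has compact support. For $\zeta>0$,
$$\sum_nn^{\alpha-\zeta-1}\la\eta_n,g\ra k(s-\log n)=\frac1{2\pi}\int\hat k(t)e^{its}M_g(\alpha-\zeta-it)\,dt .$$
Subtract from $M_g$ its principal parts at the finitely many poles with $-\omega\in\supp\hat k$, and write them using
$$(j-1)!\,(\alpha+i\omega-z)^{-j}=\int_0^\infty v^{j-1}e^{(z-\alpha-i\omega)v}dv.$$
Let $\zeta\downarrow0$, using monotone convergence on the left for $g=1$ and then dominated convergence for general $g$. The Riemann--Lebesgue lemma gives, as $s\to\infty$,
\begin{equation}\label{e:band}
s^{1-m}\sum_nn^{\alpha-1}\la\eta_n,g\ra k(s-\log n)=\sum_\omega c_\omega(g)\hat k(-\omega)e^{-i\omega s}+o(1).
\end{equation}

Let $h_g(s)$ equal $n^\alpha(\log n)^{1-m}\la\eta_n,g\ra$ at $s=\log n$. Interpolate linearly, and extend by a constant to the left. By \eqref{e:slow}, $\eta_{n'}(K)\le C\eta_n(K)+O(n^{-\infty})$ for $n\le n'\le3n$. So \eqref{e:band}, with $g=1$ and $k>0$ on $[0,1]$, shows that $h_1$ is bounded. Also by \eqref{e:slow}, $|h_g'|\le C_gh_1+o(1)$. Thus $h_g$ is bounded and Lipschitz, and the left side of \eqref{e:band} equals $k*h_g(s)+o(1)$.

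Replace $k$ by $\vep^{-1}k(\cdot/\vep)$ and let $\vep\downarrow0$. Then $k*h_g\to h_g$ uniformly. The supremum norm of a trigonometric polynomial equals the upper limit of its modulus at $+\infty$. Hence the polynomials in \eqref{e:band} converge uniformly to an almost periodic function $\tilde h_g$ with the stated Fourier series, and $h_g-\tilde h_g\to0$. If $g\ge0$ on $K$, almost periodicity gives $\tilde h_g\ge0$. Therefore $\tilde h_g(s)=\la\mu_s,g\ra$ for a measure $\mu_s$, and we can pass to continuous $g$ by approximation.

Finally, $\tilde h_1(s')\le e^{C|s-s'|}\tilde h_1(s)$. If $\inf\tilde h_1$ were zero, $\tilde h_1$ would be arbitrarily small on arbitrarily long intervals. This is impossible for an almost periodic function with mean $c_0(1)>0$.
\end{proof}

\section{The Mellin transform of a nonlinear birth process}\label{sec:mellin}
Let $\bY(t)$ be the Markov chain on $\Z_+^d$ that jumps from $\bx$ to $\bx+\be_i$ at rate $f_i(\bx)>0$, with $\bY(0)$ taking finitely many values. Let $\tau$ be an independent exponential variable of rate $\lambda>0$, and put
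$$\bD=\bY(\tau).$$
Limiting degree laws have this form; see Section \ref{subsec:model}.

\subsection{Assumptions}\label{subsec:assume}
\begin{enumerate}
\item[(A1)] We have $a_{d-1}<2a_1$. For all but finitely many $\bx$, $f_i(\bx)$ is the sum of a smooth, strictly positive function $F_i$, homogeneous of degree $a_i$, and finitely many smooth homogeneous functions of lower degrees.
\end{enumerate}
The inequality is automatic when $d=2$ and when all $a_i=1$. A typical rule is $f_i=F_i+\delta_i$ with constants $\delta_i$. Write $|f|=\sum_if_i$ and $F_I=\sum_{i\in I}F_i$. For $\by(u)\ge\bzero$ define
\begin{equation}\label{e:XV}
\begin{gathered}
p_i(u)=\frac{F_i(\by(u))}{F_I(\by(u))},\qquad V(u)=\frac{\lambda}{F_I(\by(u))},\\
X_i(u)=p_i(u)-a_iu_i\quad(i<d).
\end{gathered}
\end{equation}
Along solutions of $\dot\bx=F(\bx)$ we have $du/d\log r=X(u)$. Let $\varphi_t$ denote the flow of $X$.

If $|\bx|\ge1$ and $t$ solves $|t^{-\ba}\bx|=1$, then $t\ge|\bx|$ and $F_i(\bx)\asymp t^{a_i}$. Hence the $p_i$ are bounded and
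\begin{equation}\label{e:slowjump}
f_i(\bx)/|f|(\bx)\le C|\bx|^{a_i-1},\qquad\bx\neq\bzero.
\end{equation}
For a large constant $R_0$, the field $X$ points strictly inward on every face of
$$K_0=\{u:\by(u)\ge\bzero,\ u_i\le R_0\text{ for }i\notin I\}.$$
\begin{enumerate}
\item[(A2)] The flow on $K_0$ satisfies Axiom A and strong transversality.
\end{enumerate}
This means that the nonwandering set is a finite disjoint union of \emph{basic sets}, and that stable and unstable manifolds of nonwandering orbits meet transversally \citep{smale}. A basic set is a hyperbolic equilibrium, or a transitive, locally maximal hyperbolic set in which closed orbits are dense; a single closed orbit is allowed. Condition (A2) is the classical criterion for structural stability. For $d=2$ it says that the zeros of $X$ are simple. For $d=3$ it holds for an open dense set of fields \citep{peixoto}.

For a basic set $\Lambda$, let $\alpha_\Lambda$ be the minimum in \eqref{e:intro} over ergodic laws on $\Lambda$. Equivalently, $-\alpha_\Lambda$ is the topological pressure on $\Lambda$ of $-V-J^u$, where $J^u$ is the rate of expansion of unstable volume. Ruelle's inequality $h\le\ell^+$ gives $\alpha_\Lambda>0$. Put
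$$\alpha=\min_\Lambda\alpha_\Lambda,$$
and call $\Lambda$ \emph{dominant} if $\alpha_\Lambda=\alpha$.

Let $\Omega_\Lambda$ be the group of real $\omega$ such that $\omega T\in2\pi\Z$ for every period $T$ of a closed orbit in $\Lambda$. For an equilibrium set $\Omega_\Lambda=\{0\}$. We call $\Lambda$ \emph{aperiodic} if $\Omega_\Lambda=\{0\}$ and \emph{periodic} otherwise. Equilibria and topologically mixing sets are aperiodic, and closed orbits are periodic.

\subsubsection{Consequences}

\subsubsection*{1. A recursion for the direction:}
Let $w(\bx)$ be the probability that $\bY$ visits $\bx$ before time $\tau$, and put $q_i=f_i/(\lambda+|f|)$. Beyond the support of $\bY(0)$,
\begin{equation}\label{e:w}
w(\bx)=\sum_iq_i(\bx-\be_i)w(\bx-\be_i),\qquad P[\bD=\bx]=\frac{\lambda w(\bx)}{\lambda+|f|(\bx)} .
\end{equation}
We run this recursion from a large level $|\bx|=N$, with two kinds of data.
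\begin{enumerate}[(I)]
\item $N$ is fixed and $w$ is as just defined.
\item $N$ varies, and $w(\bx)=N^{-(a_1+\dots+a_{d-1})}\rho^0(U(\bx))$ for $|\bx|=N$, where $\rho^0\ge0$ is a fixed smooth function supported in the interior of $K_0$.
\end{enumerate}
Case (II) will be used to show that residues do not vanish. In that case \emph{all constants below are independent of $N$}. For $n\ge N$ set
$$\eta_n=\sum_{|\bx|=n,\ U(\bx)\in K_0}w(\bx)\,\delta_{U(\bx)} .$$

The mass omitted from this sum is $O(n^{-\infty})$. Indeed, for $i\notin I$, \eqref{e:slowjump} dominates the increase of $x_i$ between levels $N$ and $n$ by a sum of independent Bernoulli variables with mean at most $C(n^{a_i}-N^{a_i})+C$. Take $R_0>C+1$. In both cases, reaching $x_i>R_0n^{a_i}$ then requires a deviation of order $n^{a_i}$, and Chernoff's bound applies. The same bound for the jump chain shows that $\bY$ does not explode.

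For $|\bx|=n$ and $u=U(\bx)$ we have $n^{-\ba}\bx=\by(u)-\be_d\sum_{j\notin I}n^{a_j-1}u_j$. Extend the functions in (A1) smoothly across the boundary of the orthant. Then $q_i(\bx)=q_{n,i}(u)$ for $u\in K_0$, where $q_{n,i}$ is smooth near $K_0$. The functions
$$n^{1-a_i}q_{n,i}\qquad\text{and}\qquad n\Bigl(1-\sum_iq_{n,i}\Bigr)$$
have asymptotic expansions in $C^\infty$, in powers $n^{-\gamma}$ with $\gamma\in\cG$, and their leading terms are $p_i$ and $V$. Here $\cG\subset[0,\infty)$ is the additive semigroup generated by the numbers $a_i$, the numbers $1-a_i$, and the differences between $a_i$ and the lower degrees in $f_i$. It is locally finite. Let $\gamma_0$ be its least positive element.

Extend $q_{n,i}$, $p_i$ and $V$ to $\R^{d-1}$ by composing them with a smooth map into a small neighborhood of $K_0$ that is the identity near $K_0$ and is constant outside a compact set. This also extends $X$ and $\varphi_t$. The compact set $K=\varphi_{-1}(K_0)$ is forward invariant and contains $K_0$ in its interior.

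A jump of type $i$ moves $u$ to the point $\kappa_{n,i}(u)$ whose $j$th coordinate is $(n^{a_j}u_j+1_{[i=j]})/(n+1)^{a_j}$. With $\kappa_*$ denoting push-forward, \eqref{e:w} gives, in total variation,
\begin{equation}\label{e:rec}
\eta_{n+1}=L_n\eta_n+O(n^{-\infty}),\qquad L_nv=\sum_{i=1}^d(\kappa_{n,i})_*(q_{n,i}v).
\end{equation}
On $K$ we have $q_{n,i}=O(n^{a_i-1})$ and $\kappa_{n,i}(u)-u=O(n^{-a_i})$. Hence \eqref{e:slow} holds.

\subsubsection*{2. An expansion of $L_n$:}
Using (A1), fix $b$ with
$$a_{d-1}/2<b<a_1 .$$
The scale $n^{-b}$ is finer than the random fluctuations of every coordinate of $u$, and coarser than the lattice spacing of every coordinate. Call functions $v_n$ \emph{tame} if they are supported in one compact set and $\|v_n\|_{H^k}=O(n^{C+bk})$ for all $k\geq 0$.

There are differential operators $B_\gamma$, $\gamma\in\cG$, of order at most $1+\gamma/a_1$, such that for tame $v_n$ and all $k,J$,
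\begin{equation}\label{e:exp}
L_nv_n=v_n+\sum_{\gamma<J}n^{-1-\gamma}B_\gamma v_n+O\bigl(n^{C_k-(1-b/a_1)J}\bigr)\quad\text{in }H^k,
\end{equation}
with $C_k$ independent of $J$. To see this, apply Taylor's formula to $(q_{n,i}v_n)\circ\kappa_{n,i}^{-1}$. A term with $j\ge1$ derivatives has a coefficient of size $O(n^{a_i-1-ja_i})=O(n^{-1-(j-1)a_1})$, while each derivative of $v_n$ costs a factor $n^b$. Collecting the terms of size $1/n$ shows that $B_0$ is
$$Av=-\dive(Xv)-Vv.$$
This operator generates the group $e^{tA}v=(\varphi_t)_*\bigl(e^{-\int_0^tV\circ\varphi_sds}\,v\bigr)$.

\subsubsection*{3. The order of the basic sets:}
We use three standard consequences of (A2); see \cite{smale} and \citet[Section 2]{meddane}. First, a point whose forward (backward) orbit stays in $K$ lies on the strong stable (unstable) manifold of a point of some basic set. Second, the basic sets can be numbered so that connecting orbits increase the index, and for any such numbering the sets
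$$Z_j=\bigcup_{i\ge j}W^u(\Lambda_i)$$
are compact. Third, there is \emph{no return}: an orbit segment whose endpoints are close enough to $\Lambda$ stays in a prescribed neighborhood of $\Lambda$.

\subsubsection{The result.}
The flow acts on covectors by $\Phi_t(u,\xi)=(\varphi_tu,(d\varphi_t(u))^{-\top}\xi)$, and it preserves $\xi(X)=\xi\cdot X(u)$. We usually omit the base point $u$. Define the invariant cone
$$\cA=\Bigl\{(u,\xi):\ \xi\ne0,\ \varphi_{-t}u\in K\text{ for all }t\ge0,\ \sup_{t\ge0}|\Phi_{-t}\xi|<\infty\Bigr\}.$$
The condition $\WF(v)\subset\cA$ expresses smoothness of $v$ along unstable manifolds. Let $\cN_z$ be the space of distributions $v$ with $\supp v\subset K$ and $\WF(v)\subset\cA$ that are annihilated by a power of $A+z$. We call $z$ a \emph{resonance} if $\cN_z\ne\{0\}$.

\begin{theorem}\label{t:mellin}
Assume {\rm(A1)} and {\rm(A2)}, and define $M_g$ by \eqref{e:M} for the data {\rm(I)}.
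\begin{enumerate}[\rm(i)]
\item For smooth $g$, the series $M_g$ converges for $\re z<\alpha$ and extends meromorphically to $\mathbb C$. Each pole is the sum of a resonance and an element of $\cG$.
\item The poles with real part $\alpha$ lie in the sets $\alpha+i\Omega_\Lambda$ with $\Lambda$ dominant. The function $M_1$ has a pole at $\alpha$, whose order $m$ is at most the number of dominant sets. The distribution $g\mapsto c_0(g)$ belongs to $\cN_\alpha$ and is annihilated by $A+\alpha$.
\item Let $\Lambda$ be dominant and $\omega\in\Omega_\Lambda$. There are initial states, with all coordinates as large as desired, for which some $M_g$ has a pole at $\alpha+i\omega$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Smoothing removes the lattice.}
For $\psi\in C_c^\infty(\R^{d-1})$, let $\psi_n$ be the Fourier multiplier with symbol $\psi(\xi/n^b)$. Fix a smooth function $\theta$, supported in the interior of $K$ and equal to one near $K_0$. The kernel of $\psi_n$ is a Schwartz function on the scale $n^{-b}$, so $\theta\psi_n\eta_n$ is tame and $\theta\psi_n\eta_n\approx\psi_n\eta_n$.

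\begin{lemma}\label{l:smooth}
There is $C_1\ge0$ with $\|L_nv\|\le(1+1/n)^{C_1}\|v\|$. Let $\psi=1$ near the origin and put $\rho_n=\theta\psi_n\eta_n$. Then
$$\rho_{n+1}\approx L_n\rho_n,\qquad\rho_n\approx\psi_n\rho_n,\qquad\la\eta_n-\rho_n,g\ra=O(n^{-\infty})$$
for smooth $g$. In case {\rm(II)}, $\rho_N\to\rho^0$ in every $H^k$.
\end{lemma}

\begin{proof}
For $i<d$ let $h_i$ be $n^{-a_i}$ times the $i$th unit vector of $\R^{d-1}$, and let $h_d=0$. Then $\kappa_{n,i}(u)=\kappa_{n,d}(u+h_i)$. Put $\beta_i=q_{n,i}(\cdot-h_i)$ and $v_i=v(\cdot-h_i)$. A change of variables gives $\|L_nv\|^2=(1+O(1/n))\|\sum_i\beta_iv_i\|^2$. Now use
$$\Bigl|\sum_i\beta_iv_i\Bigr|^2=\Bigl(\sum_i\beta_i\Bigr)\sum_i\beta_i|v_i|^2-\sum_{i<j}\beta_i\beta_j|v_i-v_j|^2 .$$
We have $\sum_i\beta_i\le1+C/n$, $\int\sum_i\beta_i|v_i|^2\le\|v\|^2$ and $\beta_i\beta_d\ge cn^{a_i-1}$. Therefore
\begin{equation}\label{e:damp}
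\|L_nv\|^2\le(1+C/n)\|v\|^2-c\sum_{i<d}n^{a_i-1}\|v(\cdot-h_i)-v\|^2 ,
\end{equation}
which contains the first assertion.

The functions $q_{n,i}$ are constants plus a bounded family in $C_c^\infty$, the maps $\kappa_{n,i}$ dilate frequencies by factors $1+O(1/n)$, and $\hat\eta_n$ is bounded. Hence, whenever $\phi,\phi'\in C_c^\infty$ and $\phi'=1$ near $\supp\phi$,
\begin{equation}\label{e:local}
\phi_{n+1}L_n(1-\phi_n')\eta_n\approx0,\qquad(1-\phi'_{n+1})L_n\phi_n\eta_n\approx0 .
\end{equation}
In case (II), Poisson summation gives $\hat\eta_N(\xi)=\hat\rho^0(\xi)+O(N^{-\infty})$ for $|\xi|\le CN^b$, because $b<a_1$. This proves the last assertion of the lemma.

We claim that
\begin{equation}\label{e:annulus}
\phi_n\eta_n\approx0\qquad\text{for every }\phi\in C_c^\infty(\R^{d-1}\setminus\{0\}).
\end{equation}
Put $\delta=2b-a_{d-1}\in(0,1)$. Suppose that $\|\phi_n\eta_n\|=O(n^s)$ for all such $\phi$, as is true for large $s$. It is enough to deduce the same bound with $s-\delta$ in place of $s$. Choose $\phi'$ in the same class with $\phi'=1$ near $\supp\phi$, and let $v_n=\theta\phi'_n\eta_n$. By \eqref{e:rec} and \eqref{e:local},
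$$\phi_{n+1}\eta_{n+1}\approx L_n\phi_n\eta_n+(\phi_{n+1}-\phi_n)L_nv_n+[\phi_n,L_n]v_n .$$
The middle term has norm $O(n^{s-1})$. So does the last, by \eqref{e:exp}: once the coefficients of $B_\gamma$ are cut off outside a neighborhood of $K$, the commutator $[\phi_n,B_\gamma]$ has norm $O(n^{b\gamma/a_1})=O(n^\gamma)$ on $L^2$.

On the frequency support of $\phi_n$ we have $|\xi|\asymp n^b$, and so
$$\sum_{i<d}n^{a_i-1}|e^{-ih_i\cdot\xi}-1|^2\ge cn^{-1-a_{d-1}}|\xi|^2\ge cn^{\delta-1}.$$
Thus \eqref{e:damp} gives, for large $n$,
$$\|\phi_{n+1}\eta_{n+1}\|\le(1-cn^{\delta-1})\|\phi_n\eta_n\|+Cn^{s-1}.$$
Induction on $n$ yields $\|\phi_n\eta_n\|=O(n^{s-\delta})$. In case (II) the induction starts from $\|\phi_N\eta_N\|=O(N^{-\infty})$. This proves \eqref{e:annulus}.

By \eqref{e:annulus}, $\psi_n\eta_n$ does not depend, up to $\approx$, on the choice of $\psi$. Taking $\psi^2$ gives $\rho_n\approx\psi_n\rho_n$. Next choose $\psi'$ and $\psi''$, both equal to one near the origin, with $\psi'=1$ near $\supp\psi$ and $\psi=1$ near $\supp\psi''$. Then \eqref{e:local} gives
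$$\psi_{n+1}\eta_{n+1}\approx\psi_{n+1}L_n\psi'_n\eta_n\approx\psi_{n+1}L_n\psi''_n\eta_n\approx L_n\psi_n''\eta_n\approx L_n\rho_n.$$
The assertion about $\la\eta_n-\rho_n,g\ra$ follows from the rapid decay of the Fourier transform of $\theta g$.
\end{proof}

\subsection{Transversality controls the covectors.}
The next argument is of a type introduced by \cite{mane}. All cones consist of nonzero covectors and lie over compact sets.

\begin{lemma}\label{l:cone}
The cone $\cA$ is closed. There is a closed cone $\cR$ over $K$, disjoint from $\cA$, with the following property. For every closed cone $\Gamma$ disjoint from $\cA$ there is $T\ge1$ such that, for all $t\ge T$ and all $\xi\neq0$ over $K$:
\begin{enumerate}[\rm(a)]
\item if $\Phi_t\xi\in\Gamma$, then $\xi\in\cR$ and $|\Phi_t\xi|\le|\xi|/2$;
\item if $\xi(X)=0$ and $\xi\notin\cR$, then $|\Phi_t\xi|\ge2|\xi|$.
\end{enumerate}
\end{lemma}

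\begin{proof}
A covector whose full orbit is bounded and lies over $K$ annihilates every vector that is contracted to zero in the future or in the past. So it annihilates the tangent spaces of the strong stable and strong unstable manifolds. If also $\xi(X)=0$, transversality forces $\xi=0$. By compactness there is therefore $T_0$ such that
$$|\xi|\le\tfrac12\max_{|s|\le T_0}|\Phi_s\xi|+T_0|\xi(X)|\qquad\text{whenever }\varphi_{-T_0}u\in K.$$
Define $c$ by $e^{cT_0}=3/2$. We deduce that, for $\xi$ over $K$ and $0\le s\le t$,
\begin{equation}\label{e:V}
|\Phi_s\xi|\le C\bigl(e^{-cs}|\xi|+e^{-c(t-s)}|\Phi_t\xi|+|\xi(X)|\bigr).
\end{equation}
Indeed, let $Q$ be the maximum over $s\in[0,t]$ of the left side divided by the bracket. If the maximum is attained within $T_0$ of an endpoint, then $Q\le C$. Otherwise $Q\le\frac34Q+T_0$.

For $\xi\in\cA$, apply \eqref{e:V} to $\Phi_{-t}\xi$ and let $t\to\infty$. This gives $|\Phi_{-s}\xi|\le C_0|\xi|$ for all $s\ge0$, with a fixed constant $C_0$. Hence $\cA$ is closed.

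Choose $T_1$ so that $Ce^{-cT_1}\le1/(4C_0)$, and let $\cR$ consist of the $\xi\ne0$ over $K$ with $|\Phi_{T_1}\xi|\le|\xi|/(2C_0)$. Then $\cR\cap\cA=\emptyset$. For $\xi\notin\cR$ over $K$ and $t\ge T_1$, \eqref{e:V} gives
\begin{equation}\label{e:V2}
|\xi|\le4CC_0\bigl(e^{-c(t-T_1)}|\Phi_t\xi|+|\xi(X)|\bigr),
\end{equation}
which proves (b).

As $t\to\infty$, we have $|\Phi_t\xi|/|\xi|\to0$ uniformly over the $\xi$ over $K$ with $\Phi_t\xi\in\Gamma$. Otherwise \eqref{e:V} would give arbitrarily long, uniformly bounded orbit segments over $K$ ending at unit covectors of $\Gamma$, and a limit of the endpoints would lie in $\cA$. Since $|\xi(X)|\le C|\Phi_t\xi|$, inequality \eqref{e:V2} fails for such $\xi$ when $t$ is large. This proves (a).
\end{proof}

\subsection{The degree law is smooth along unstable manifolds.}
A \emph{cutoff} is a smooth function $0\le\chi(u,\xi)\le1$, compactly supported in $u$ and invariant under dilation of $\xi$ for $|\xi|\ge1$, whose conic support misses $\cA$ and which equals one near $\cR$. Given any closed cone disjoint from $\cA$, some cutoff equals one near it. Put
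$$E_{\chi,r}=\Op\bigl(\chi\la\xi\ra^r\bigr),\qquad\la\xi\ra=(1+|\xi|^2)^{1/2}.$$

We use the ordinary pseudodifferential calculus \citep[Section 18.1]{hormander}, and in particular the following facts.
\begin{enumerate}
\item[(P1)] The operator $e^{-tA}\Op(g)e^{tA}$ is pseudodifferential. Its principal symbol is $g\circ\Phi_t$, and its microsupport is the image under $\Phi_{-t}$ of that of $\Op(g)$.
\item[(P2)] Let $G$ have order $r$, and let $\chi=1$ near the part of its microsupport over $K$. On distributions supported in $K$ we then have $G=G'E_{\chi,r}+S$, with $G'$ of order zero and $S$ smoothing.
\item[(P3)] If in (P2) the principal symbol of $G$ is bounded by $c_0|\xi|^r$ over $K$, and $c_1>c_0$, then $G'$ can be chosen with $\|G'v\|\le c_1\|v\|+C\|v\|_{H^{-1/2}}$.
\end{enumerate}

The point of the next estimate is that the exponent does not depend on the number $r$ of derivatives.

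\begin{prop}\label{p:apriori}
Let $C_2=C_1+1$. For every cutoff $\chi$ and every $r$,
\begin{equation}\label{e:apriori}
\|E_{\chi,r}\rho_n\|\le C_{\chi,r}(n/N)^{C_2},\qquad n\ge N.
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{l:smooth} gives $\|\rho_n\|\le C(n/N)^{C_1}$, which covers $r\le0$. Put
$$\vep=\min\{1/2,\ \gamma_0(1/b-1/a_1)\}.$$
Let $r>0$, and assume \eqref{e:apriori} for the order $r-\vep$ and all cutoffs. Fix $\chi$, write $E=E_{\chi,r}$, and take $T$ from Lemma \ref{l:cone} with $\Gamma$ the conic support of $\chi$. For $N\le n\le k\le n'\le e^{T+1}n$ put
$$G_k=\Op(g_{\log(n'/k)}),\qquad g_t=(\chi\la\xi\ra^r)\circ\Phi_t .$$
The microsupports of these operators lie in one closed cone $\Gamma'$ disjoint from $\cA$. We show that
\begin{equation}\label{e:comm}
\|G_{k+1}L_k\rho_k-L_kG_k\rho_k\|\le Ck^{-1}(k/N)^{C_2}.
\end{equation}

Both $\rho_k$ and $G_k\rho_k$ are tame. By \eqref{e:exp} with $J$ large, the difference in \eqref{e:comm} equals, up to an error $O(k^{-2})$,
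$$\Bigl((G_{k+1}-G_k)+\sum_{\gamma<J}k^{-1-\gamma}\bigl([G_k,B_\gamma]+(G_{k+1}-G_k)B_\gamma\bigr)\Bigr)\rho_k .$$
Now $G_{k+1}-G_k$ is $-k^{-1}\Op(\partial_tg_t)$ plus $k^{-2}$ times a bounded family of order $r$. The principal symbol of $[G_k,A]$ is $\partial_tg_t$. These two leading terms cancel. What remains is $k^{-1}$ times a finite sum of two kinds of terms, all microsupported in $\Gamma'$:
\begin{itemize}
\item a bounded family of order $r-1$;
\item terms $k^{-\gamma}G$ with $\gamma\ge\gamma_0$, where $G$ ranges over a bounded family of order $r+\gamma/a_1$.
\end{itemize}
In the second kind, replace $\rho_k$ by $\psi_k\rho_k$. The family $k^{-\gamma}\psi_k$ is bounded in order $-\gamma/b$, so $k^{-\gamma}G\psi_k$ is bounded in order $r-\vep$. Hence (P2) and the induction hypothesis, for a cutoff equal to one near $\Gamma'$, prove \eqref{e:comm}.

Since $G_{n'}=E$ and $\rho_{k+1}\approx L_k\rho_k$, iterating \eqref{e:comm} gives
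\begin{equation}\label{e:block}
\|E\rho_{n'}\|\le(n'/n)^{C_1}\|G_n\rho_n\|+C(n/N)^{C_2}.
\end{equation}
With $n=N$ this proves \eqref{e:apriori} up to level $e^{T+1}N$. For larger $n'$ choose $n\ge N$ with $T\le\log(n'/n)\le T+1$. By Lemma \ref{l:cone}(a), the microsupport of $G_n$ over $K$ lies in $\cR$, and its principal symbol there is at most $2^{-r}|\xi|^r$. So (P3) and the induction hypothesis give
$$\|G_n\rho_n\|\le\|E\rho_n\|+C(n/N)^{C_2}.$$
By \eqref{e:block}, the numbers $y_n=(n/N)^{-C_2}\|E\rho_n\|$ satisfy $y_{n'}\le e^{-T}y_n+C$. They are therefore bounded.
\end{proof}

\subsection{Smoothness implies meromorphic continuation.}
Let $\cH(\chi,r,\sigma)$ be the Hilbert space of $v\in H^{-\sigma}$ with $\supp v\subset K$ and $E_{\chi,r}v\in L^2$, with the graph norm. Call a distribution-valued function $v(z)$ \emph{regular} on a half-plane if, for all $\chi$ and $r$, it is meromorphic there with values in $\cH(\chi,r,\sigma)$ for some $\sigma$. In case (II) we also require that the poles lie in a locally finite set independent of $N$, off which $v$ is locally bounded uniformly in $N$. Differential operators preserve regularity. The Laurent coefficients of a regular function have wavefront set in $\cA$.

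For $V=0$ and smooth data, the next result is essentially the theorem of \cite{meddane}. We need it for singular data and give a direct proof. Time averages of the propagator are used in a similar way by \cite{GGHW}.

\begin{prop}\label{p:cont}
Let $\upsilon(z)$ be regular for $\re z<Z$. Let $v(z)$ be a holomorphic $L^2$-valued function on some left half-plane, supported in $K$, with $-(A+z)v(z)=\upsilon(z)$. Then $v$ extends to a regular function on $\re z<Z$.
\end{prop}

\begin{proof}
Fix $\chi$ and the corresponding $T$. Since $\chi$ is arbitrary, (P2) allows us to consider only large $r$ and $\sigma$. Write $E=E_{\chi,r}$ and $\cH=\cH(\chi,r,\sigma)$. Take a probability density $k\in C_c^\infty(T,T+1)$ and set
$$\cK(z)=\int k(t)e^{t(A+z)}dt,\qquad\cQ(z)=\int_0^\infty\Bigl(\int_t^\infty k\Bigr)e^{t(A+z)}dt.$$
Integration by parts gives $(1-\cK(z))v(z)=\cQ(z)\upsilon(z)$. By (P1) and (P2), the right side is meromorphic with values in $\cH$ when $\sigma$ is large.

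Let $T\le t\le T+1$. By (P1)--(P3) and Lemma \ref{l:cone}(a), on $\cH$ we have
\begin{equation}\label{e:egorov}
Ee^{tA}=e^{tA}(G_t'E+S_t),\qquad\|G'_th\|\le2^{1-r}\|h\|+C\|h\|_{H^{-1/2}},
\end{equation}
with $S_t$ smoothing. So $\cK(z)$ is an entire family of bounded operators on $\cH$. As $\re z\to-\infty$, its norm tends to zero, both on $\cH$ and on the distributions in $H^{-\sigma}$ supported in $K$.

We next estimate the essential norm of $\cK(z)$ for $\re z<Z$. Let $v_j\to0$ weakly in $\cH$, with $\|v_j\|_\cH\le1$. In this paragraph and the next, $C_*$ depends on $T$ and $Z$ but not on $r$ or $\sigma$. By \eqref{e:egorov} and Rellich's theorem,
$$\limsup_j\|E\cK(z)v_j\|\le C_*2^{-r}.$$

By Lemma \ref{l:cone}(b), the nonzero covectors over $K$ are covered by three open cones: the interior of $\{\chi=1\}$; the cone where $|\Phi_t\xi|>\frac32|\xi|$ for all $t\in[T,T+1]$; and the cone $\{\xi(X)\ne0\}$. Let $P_1+P_2+P_3=1$ near $K$ be a subordinate partition of unity, by operators of order zero with symbols in $[0,1]$.
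\begin{itemize}
\item The sequence $P_1v_j$ is bounded in $H^r$, so it tends to zero in $H^{-\sigma}$.
\item By (P1) and the symbol bound behind (P3), which applies to every operator of order zero, $\limsup_j\|\cK(z)P_2v_j\|_{H^{-\sigma}}\le C_*(2/3)^\sigma$.
\item The operator $A+z$ is elliptic on the third cone, so $P_3=(A+z)P_4+P_5$ with $P_4,P_5$ of order $-1$. Moreover $\cK(z)(A+z)=-\int k'(t)e^{t(A+z)}dt$ loses no derivatives. Hence $\cK(z)P_3v_j\to0$ in $H^{-\sigma}$.
\end{itemize}

For large $r$ and $\sigma$, the essential norm of $\cK(z)$ is thus less than one throughout $\re z<Z$. By the analytic Fredholm theorem, $(1-\cK(z))^{-1}$ is meromorphic there. The function $(1-\cK(z))^{-1}\cQ(z)\upsilon(z)$ agrees with $v(z)$ when $\re z$ is very negative, so it is the required extension. The operators do not depend on $N$, which gives the uniformity in case (II).
\end{proof}

\subsection{Pressure locates the first resonances.}
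We begin by stating the published results that we need. Let $\Lambda$ be a basic set other than an equilibrium. By \citet[Lemma 3.2]{DG18}, $X$ can be altered away from $\Lambda$ so that it defines an open hyperbolic system, with trapped set $\Lambda$, on a neighborhood $\cU$. Let $\Gamma_+$ and $\Gamma_-$ consist of the points whose backward, respectively forward, orbit stays in $\overline\cU$. Let $E_+^*$ consist of the covectors over $\Gamma_+$ that have $\xi(X)=0$ and a bounded backward orbit. Let $\cN_z(\Lambda)$ be the space of distributions on $\cU$, supported in $\Gamma_+$ and with wavefront set in $E_+^*$, that are annihilated by a power of $A+z$.

Theorems 1, 2 and 4 of \cite{DG16} state the following. The operator
$$\int_0^\infty e^{t(A+z)}dt:\ C_c^\infty(\cU)\to\mathcal D'(\cU)$$
extends meromorphically to $\mathbb C$. Its residue at $z$ has finite rank and range $\cN_z(\Lambda)$, commutes with $A$, and has kernel supported in $\Gamma_+\times\Gamma_-$. Furthermore, the sum
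\begin{equation}\label{e:trace}
\sum_o\frac{T_o^\#\exp\bigl(zT_o-\int_oV\bigr)}{|\det(1-\mathcal P_o)|}
\end{equation}
extends meromorphically, with residue $-\dim\cN_z(\Lambda)$ at $z$. Here $o$ ranges over the closed orbits in $\Lambda$, including repetitions, $T_o$ is the period, $T_o^\#$ the least period, and $\mathcal P_o$ the linearized forward return map.

By hyperbolicity, $|\det(1-\mathcal P_o)|=e^{\int_oJ^u}(1+O(e^{-cT_o}))$. So, up to a function holomorphic near $\re z\le\alpha_\Lambda$, the sum \eqref{e:trace} is the logarithmic derivative of the zeta function with the H\"older weight $-V-J^u$. By \citet[Chapters 5, 6 and 9]{PP}, that zeta function has no zeros in this closed half-plane, and its poles there are exactly the points of $\alpha_\Lambda+i\Omega_\Lambda$, each simple. For a single closed orbit this is a geometric series computation. Consequently
\begin{equation}\label{e:dim}
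\dim\cN_z(\Lambda)=1_{[z\in\alpha_\Lambda+i\Omega_\Lambda]}\qquad\text{for }\re z\le\alpha_\Lambda .
\end{equation}

We now pass from the basic sets to $K$. A similar comparison, without a potential, appears in \cite{JT}. For smooth $g$ and smooth $\rho^0$ supported in $K$, Proposition \ref{p:cont} continues
$$R(z;\rho^0,g)=\int_0^\infty\la e^{t(A+z)}\rho^0,g\ra\,dt$$
meromorphically to $\mathbb C$. Its poles are resonances, since the leading Laurent coefficient at $z$ is annihilated by $A+z$.

\begin{prop}\label{p:res}
\begin{enumerate}[\rm(a)]
\item For $\re z\le\alpha$, $\dim\cN_z$ is at most the number of dominant $\Lambda$ with $z\in\alpha+i\Omega_\Lambda$. If $\Lambda_j$ is the only dominant set, the elements of $\cN_z$ are supported in $Z_j$.
\item Let $\Lambda$ be dominant and $\omega\in\Omega_\Lambda$. Then $R(z;\rho^0,g)$ has a pole at $\alpha+i\omega$ for some $g$ and some $\rho^0\ge0$ supported in the interior of $K_0$.
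\end{enumerate}
\end{prop}

\begin{proof}
(a) Each $v\in\cN_z$ lies in a finite-dimensional subspace of $\cN_z$ invariant under $e^{tA}$, $t\in\R$. Its support therefore lies in an invariant subset of $K$, and hence in $Z_1$. By ellipticity, $\xi(X)=0$ on $\WF(v)$.

Let $\cN^j$ consist of the elements of $\cN_z$ supported in $Z_j$. If $v\in\cN^j$ vanishes near $\Lambda_j$, so do all $A^kv$. Then $v$ vanishes near $W^u(\Lambda_j)$ by invariance, and so $v\in\cN^{j+1}$. Thus taking the germ at $\Lambda_j$ is injective on $\cN^j/\cN^{j+1}$.

Suppose that $\Lambda_j$ is not an equilibrium. As $Z_{j+1}$ is compact and there is no return, the germ is supported in $\Gamma_+$ and has wavefront set in $E_+^*$. Backward orbits in $\Gamma_+$ converge uniformly to $\Lambda_j$, so transport along the altered flow extends the germ to an element of $\cN_z(\Lambda_j)$. Hence $\dim\cN^j/\cN^{j+1}$ is bounded by the right side of \eqref{e:dim}.

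If $\Lambda_j$ is an equilibrium, take the product of the flow with the unit speed rotation of a circle of length $l$. The equilibrium becomes a hyperbolic closed orbit with the same $\alpha_\Lambda$ and with group $(2\pi/l)\Z$. The previous argument applies to $v\otimes1$. Since $l$ is arbitrary, we get the same bound with $\Omega_\Lambda=\{0\}$. Both assertions of (a) follow.

(b) Suppose that $\Lambda$ is not an equilibrium. By \eqref{e:dim}, the kernel of the local residue at $\alpha+i\omega$ is the tensor product of an eigendistribution of $A$ supported in $\Gamma_+$ and an eigendistribution of its transpose supported in $\Gamma_-$. Neither factor vanishes near $\Lambda$, since by invariance it would then vanish identically. So the pole is detected by some $\rho^0\ge0$ and $g$ supported arbitrarily close to $\Lambda$. For such functions, the absence of return shows that the local integral coincides with $R(z;\rho^0,g)$.

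For an equilibrium, apply this to the product flow at $z=\alpha$, and dominate the two test functions by nonnegative $\rho^0$ and $g$ that do not depend on the circle variable. The integral $R(z;\rho^0,g)$ then has abscissa of convergence at most $\alpha$. By Landau's theorem the abscissa is a pole, and by (a) it equals $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{t:mellin}.}
In both cases (I) and (II), put
$$\tilde\rho(z)=\sum_{n\ge N}n^{-1}(n/N)^z\rho_n .$$
By Proposition \ref{p:apriori}, this function is regular and has no poles for $\re z<-C_2$. By Lemma \ref{l:smooth}, $M_g(z)-N^z\la\tilde\rho(z),g\ra$ is entire.

Insert \eqref{e:exp} in $\rho_{n+1}\approx L_n\rho_n$, multiply by $(n/N)^z$, and sum by parts, expanding $(1-1/n)^z$ in powers of $1/n$. We obtain
\begin{equation}\label{e:func}
-(A+z)\tilde\rho(z)=(1-1/N)^z\rho_N+\sum_{0<\gamma<J}N^{-\gamma}\tilde B_\gamma(z)\tilde\rho(z-\gamma)+r_J(z).
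\end{equation}
Here $\tilde B_\gamma(z)=B_\gamma+(-1)^\gamma\binom z{\gamma+1}$ for integer $\gamma$, and $\tilde B_\gamma(z)=B_\gamma$ otherwise. Given $k$ and $Z$, for large $J$ the remainder $r_J$ is holomorphic on $\re z<Z$ with values in $H^k$, is supported in $K$, and is $O(1/N)$ locally uniformly.

If $\tilde\rho$ is regular for $\re z<Z$, then the right side of \eqref{e:func} is regular for $\re z<Z+\gamma_0$. By Proposition \ref{p:cont}, so is $\tilde\rho$. Hence $\tilde\rho$ is regular on every left half-plane.

Let $z_0$ be a pole of $\tilde\rho$ such that no point $z_0-\gamma$, $\gamma\in\cG\setminus\{0\}$, is a pole. Then the right side of \eqref{e:func} is holomorphic at $z_0$. If $\sum_{j\le l}v_j(z-z_0)^{-j}$ is the principal part, with $v_l\neq0$, we get $(A+z_0)v_j=-v_{j+1}$, where $v_{l+1}=0$. So $v_1,\dots,v_l$ are linearly independent elements of $\cN_{z_0}$. Every pole is obtained from such a $z_0$ by adding an element of $\cG$. Together with Proposition \ref{p:res}(a) and Landau's theorem for $M_1$, this proves (i). It also proves (ii), except for the existence of the pole at $\alpha$.

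For (iii), take $\rho^0$ and $g$ from Proposition \ref{p:res}(b) and use the data (II). When $\re z$ is very negative, the right side of \eqref{e:func} tends to $\rho^0$ as $N\to\infty$, in a fixed space $H^{-\sigma}$. Applying $\int_0^\infty e^{t(A+z)}dt$ gives
$$\la\tilde\rho(z),g\ra\to R(z;\rho^0,g)$$
for such $z$. By uniformity in $N$ and Vitali's theorem, the convergence is locally uniform in $\re z<\alpha+1$, off a fixed locally finite set that contains all the poles. Integrating over a small circle shows that $\la\tilde\rho(z),g\ra$ has a pole at $\alpha+i\omega$ for all large $N$.

The data (II) are a finite linear combination of single initial states. So one such state $\bx^*$, with $|\bx^*|=N$ and $U(\bx^*)\in\supp\rho^0$, produces a pole. All its coordinates tend to infinity with $N$. This proves (iii).

Finally take $\omega=0$, and choose $\bx^*$ so large that the original chain can reach it. Let $M_1^*$ be the transform for the chain started at $\bx^*$. Then $M_1^*(z)\to\infty$ as $z\uparrow\alpha$, and the Markov property gives $M_1(z)\ge w(\bx^*)M_1^*(z)$ for real $z<\alpha$. So $M_1$ has a pole at $\alpha$. \qed

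\section{Application to preferential attachment networks}\label{sec:appl}

\subsection{The model.}\label{subsec:model}
Each node $v$ has a degree vector $\bD_v\in\Z_+^d$, which counts by type the edges joining it to younger nodes. We start with one node. At each step a pair $(v,i)$ is chosen with probability proportional to $f_i(\bD_v)$, and a new node is joined to $v$ by an edge of type $i$. Thus $\bD_v$ increases by $\be_i$, and the new node starts from $\bzero$. Types may represent the layers of a multiplex network. For $d=2$ they may represent edges directed into and out of $v$. The in- and out-degree of $v$ then differ from $\bD_v$ only by the edge with which $v$ was born.

We show in Section \ref{subsec:net} that the limiting degree law is that of $\bD=\bY(\tau)$, with $\bY(0)=\bzero$ and a suitable $\lambda$. The tail theorem is stated for general $\lambda$ and $\bY(0)$, so it covers every solution of the balance equations
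$$(\lambda+|f|(\bx))P[\bD=\bx]=\sum_if_i(\bx-\be_i)P[\bD=\bx-\be_i]+\lambda P[\bY(0)=\bx].$$
For instance, one may put the weights $f_1,f_2$ into the scheme of \cite{BBCR}, in which edges also join existing nodes. If the degree frequencies and the averaged normalizing sums converge to constants, the limit solves these equations with each $f_i$ multiplied by a constant. We do not prove that convergence; see \cite{BBC} for the difficulties in a related model.

\subsection{Joint regular variation of the degree vector.}
\begin{theorem}\label{t:main}
Assume {\rm(A1)} and {\rm(A2)}, and let $\alpha=\min_\Lambda\alpha_\Lambda$. There are an integer $m\ge1$, at most the number of dominant sets, and an almost periodic family of measures $\mu_s$ on a compact subset of the interior of $K_0$, with masses bounded away from $0$ and $\infty$, such that
\begin{equation}\label{e:main}
t^\alpha(\log t)^{1-m}EG(t^{-\ba}\bD)-\la\nu_{\log t},G\ra\to0
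\end{equation}
for every continuous $G$ with compact support in $\mathbb E$, where
$$\la\nu_s,G\ra=\int_0^\infty\!\!\int G(r^{\ba}\by(u))\,V(u)\,\mu_{s+\log r}(du)\,r^{-\alpha-1}dr .$$
In particular $P[D_i>t]\asymp t^{-\alpha/a_i}(\log t)^{m-1}$. The mean $\mu$ of the family $(\mu_s)$ belongs to $\cN_\alpha$ and satisfies
\begin{equation}\label{e:eigen}
\dive(X\mu)=(\alpha-V)\mu .
\end{equation}
Moreover:
\begin{enumerate}[\rm(i)]
\item If all dominant sets are aperiodic, then $\mu_s=\mu$ for all $s$. So \eqref{e:rv} holds, and $\bD$ is regularly varying with angular measure $V\mu$.
\item If only one set $\Lambda$ is dominant, then $m=1$ and $\mu$ spans $\cN_\alpha$. Thus $F$ and $\lambda$ determine $\mu$ up to a constant. It is carried by the unstable sets of $\Lambda$ and of the basic sets reachable from $\Lambda$ by chains of connecting orbits.
\item If the only dominant set is periodic, then $\mu_s$ is periodic in $s$, and $\bD$ is regularly varying if and only if $\mu_s$ is constant. There is $N$ such that, with $\lambda$ and the weights at $|\bx|\ge N$ held fixed, this happens only when the finitely many weights at $|\bx|<N$ satisfy a nontrivial polynomial equation.
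\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{e:slow} and Theorem \ref{t:mellin}, Proposition \ref{p:taub} applies to $\eta_n$ and yields $\mu_s$. The mean is $\mu=c_0$, so Theorem \ref{t:mellin}(ii) gives $\mu\in\cN_\alpha$ and \eqref{e:eigen}. The support of $\mu$ is invariant, hence interior to $K_0$. It carries each $\mu_s$, because a nonnegative almost periodic function with mean zero vanishes. By \eqref{e:w}, for bounded continuous $g$,
\begin{equation}\label{e:level}
E\bigl[g(U(\bD));|\bD|=n\bigr]=n^{-\alpha-1}(\log n)^{m-1}\bigl(\la\mu_{\log n},Vg\ra+o(1)\bigr).
\end{equation}

If $G(t^{-\ba}\bD)\ne0$, then $|\bD|\ge ct^{a_1}$. So the event $U(\bD)\notin K_0$ contributes $O(t^{-\infty})$ to $EG(t^{-\ba}\bD)$. On the complementary event, with $n=|\bD|$, we have
$$t^{-\ba}\bD=(n/t)^{\ba}\bigl(\by(U(\bD))+o(1)\bigr),$$
and only levels $n\ge ct$ contribute. For $ct\le n\le Rt$, the functions $u\mapsto G((n/t)^{\ba}\by(u))$ are equicontinuous on $K_0$, so \eqref{e:level} holds for them uniformly. Summing over these $n$ gives a Riemann sum for the part $r\le R$ of $\la\nu_{\log t},G\ra$. After normalization, the levels $n>Rt$ contribute $O(R^{-\alpha})+o(1)$. This proves \eqref{e:main}, and the marginal estimates follow.

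Part (i) follows from Theorem \ref{t:mellin}(ii), since $c_\omega=0$ for $\omega\ne0$. Part (ii) follows from Proposition \ref{p:res}(a), if we number the basic sets so that those after $\Lambda$ are exactly those reachable from it.

In (iii), the frequencies of $\mu_s$ lie in the cyclic group $\Omega_\Lambda$, so $\mu_s$ is periodic. If $\mu_s$ is constant, then \eqref{e:rv} holds. Conversely, suppose that $\bD$ is regularly varying. By \eqref{e:main}, $t^\alpha P[D_i>t^{a_i}]$ is asymptotic to a positive continuous periodic function of $\log t$. Regular variation of the tail of $D_i$ forces this function to be constant. The scaling functions then satisfy $b_i(t)\sim c_it^{a_i/\alpha}$, so $t^\alpha P[t^{-\ba}\bD\in\cdot\,]$ converges. The periodic family $\nu_s$ is therefore constant, and so is $\mu_s$.

It remains to prove the last assertion. Take $0\ne\omega\in\Omega_\Lambda$. Choose $g$ and an initial state $\bx^*$ as in Theorem \ref{t:mellin}(iii), with $\bx^*$ exceeding every value of $\bY(0)$ in each coordinate, and put $N=|\bx^*|$. For $|\bx|=N$, let $c(\bx)$ be the value of $c_\omega(g)$ for the chain started at $\bx$. Then $c(\bx^*)\ne0$, and $c(\bx)$ does not depend on the weights below level $N$. For the original chain,
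$$c_\omega(g)=\sum_{|\bx|=N}w(\bx)c(\bx),$$
which is a rational function of those weights. By making the weights large along paths to $\bx^*$, we can bring $w(\bx^*)$ arbitrarily close to one. So this rational function is not identically zero. It must vanish if $\mu_s$ is constant.
\end{proof}

\subsection{Degree frequencies and the largest degree.}\label{subsec:net}
Condition (A2) does not involve $\lambda$. We write $\alpha(\lambda)$ when the dependence of the index on $\lambda$ matters.

\begin{theorem}\label{t:net}
Assume {\rm(A1)} and {\rm(A2)}, and let $\bY(0)=\bzero$. There is exactly one $\lambda>0$ with $E|\bD|=1$, and for this value $\alpha>1$. Almost surely, as the number $n$ of nodes tends to infinity,
$$\frac1n\#\{v:\bD_v=\bx\}\to P[\bD=\bx]\quad(\bx\in\Z_+^d),\qquad\max_v|\bD_v|=n^{1/\alpha+o(1)} .$$
If the only dominant set is periodic, then an arbitrarily small change of finitely many weights gives a network whose limiting degree law is not regularly varying.
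\end{theorem}

\begin{proof}
Let $T_k$ be the $k$th jump time of $\bY$. By \eqref{e:level},
\begin{equation}\label{e:Tk}
Ee^{-\lambda T_k}=P[|\bD|\ge k]\asymp k^{-\alpha(\lambda)}(\log k)^{m-1}.
\end{equation}
So $E|\bD|=\sum_kEe^{-\lambda T_k}$ is finite exactly when $\alpha(\lambda)>1$. By \eqref{e:intro}, $\alpha(\lambda)$ is continuous and strictly increasing. Integrating \eqref{e:eigen} shows that $\alpha(\lambda)$ lies between the extreme values of $V$ on $K_0$, which are proportional to $\lambda$. Hence $\alpha(\lambda_c)=1$ for exactly one $\lambda_c>0$. On $(\lambda_c,\infty)$, the mean $E|\bD|$ decreases continuously and strictly from $\infty$ to $0$. This gives the required $\lambda$.

Let each node run an independent copy of $\bY$ and produce a new node at every jump. Observed at its birth times, this Crump--Mode--Jagers process is our network, as in \cite{RTV}. Its Malthusian parameter is $\lambda$, and the Laplace transform of its reproduction measure is finite at some point to the left of $\lambda$. By Minkowski's inequality and \eqref{e:Tk}, $\sum_ke^{-\lambda T_k}\in L^p$ for $1<p<\alpha$.

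Let $Z(t)$ be the number of nodes at time $t$, and let $Z_{\bx}(t)$ be the number in state $\bx$. Under the conditions just checked, the results of \cite{nerman} give $EZ(t)\le Ce^{\lambda t}$ and, almost surely,
$$e^{-\lambda t}Z(t)\to W\in(0,\infty),\qquad e^{-\lambda t}Z_{\bx}(t)\to WP[\bD=\bx].$$
This proves the convergence of the frequencies.

The expected number of nodes with $|\bD_v|\ge k$ at time $t$ is at most $Ce^{\lambda t}Ee^{-\lambda T_k}$. Take $k=\lceil e^{\lambda t/(\alpha-\vep)}\rceil$ and apply the Borel--Cantelli lemma along integer $t$. This gives the upper bound on the largest degree.

For the lower bound take $k=\lfloor e^{\lambda t/(\alpha+\vep)}\rfloor$. We have
$$Ee^{-\lambda T_k}=\int_0^\infty\lambda e^{-\lambda s}P[T_k\le s]\,ds,$$
and the range $s>t$ contributes at most $e^{-\lambda t}\le k^{-\alpha-\vep}$. So there is $s\le t$ with $e^{-\lambda s}P[T_k\le s]\ge k^{-\alpha-o(1)}$. Each of the $Z_{\bzero}(t-s)$ nodes in state $\bzero$ at time $t-s$ reaches degree $k$ by time $t$, independently, with probability $P[T_k\le s]$. On the event $Z_{\bzero}(t-s)\ge ce^{\lambda(t-s)}$, they all fail with conditional probability at most $\exp(-ck^{\vep-o(1)})$, which is summable over integer $t$. The youngest node is always in state $\bzero$, so $\inf_se^{-\lambda s}Z_{\bzero}(s)>0$ almost surely. The lower bound follows.

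For the last assertion, keep $\lambda$ fixed and move the weights below level $N$ slightly, so that the polynomial equation of Theorem \ref{t:main}(iii) fails. The mean $E|\bD|$ remains close to one. Multiplying all $f_i(\bzero)$ by a common factor multiplies all $P[\bD=\bx]$, $\bx\ne\bzero$, by a common factor. We can therefore restore $E|\bD|=1$ by a further small change, without restoring regular variation.
\end{proof}

\subsection{In-degree and out-degree.}
\begin{cor}\label{c:two}
Let $d=2$, with any $a_1\in(0,1]$. Assume {\rm(A1)}, and suppose that the zeros of $X$ are simple. Then $\bD$ is regularly varying, with marginal indices $\alpha/a_1$ and $\alpha$, where
$$\alpha=\min_{u:\,X(u)=0}\bigl\{V(u)+\max(X'(u),0)\bigr\}.$$
Suppose that the minimum is attained at a single point $u_*$. Then \eqref{e:rv} holds with $m=1$.
\begin{enumerate}[\rm(i)]
\item If $X'(u_*)<0$, the angular measure is a point mass at $u_*$, and dependence is full.
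\item If $X'(u_*)>0$, let $u_-<u_*<u_+$ be the neighboring zeros. The angular measure is carried by $(u_-,u_+)$, where it has a density proportional to
$$V(u)\exp\Bigl(\int_{u_*}^u\frac{\alpha-V(s)-X'(s)}{X(s)}\,ds\Bigr).$$
Dependence is strong but not full.
\end{enumerate}
\end{cor}

\begin{proof}
The basic sets are the zeros of $X$, so parts (i) and (ii) of Theorem \ref{t:main} give everything except the form of the measure in (ii). In that case $\mu$ is carried by $[u_-,u_+]$. It has no atoms at $u_\pm$, because $e^{tA}\mu=e^{-\alpha t}\mu$ and $V(u_\pm)>\alpha$. Over $(u_-,u_+)$ every nonzero covector grows in backward time, so $\cA$ is empty there and $\mu$ has a smooth density. Solving \eqref{e:eigen} gives the formula.
\end{proof}

The model of \cite{BBCR} lies outside (A1) and (A2). It has $F_i(\bx)=c_ix_i$, and with $a_1=c_1/c_2\le1$ the field $X$ vanishes identically. Every direction is then an equilibrium, which accords with the fact that the tail measure found by \cite{SRTDWW} fills the quadrant and depends on the additive constants in the weights. Corollary \ref{c:two} shows that filling the quadrant is exceptional once the two degrees interact.

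\subsection{Two examples.}
In both examples all $a_i$ equal one, $f_i=F_i$ away from the origin, and $\lambda$ is given by Theorem \ref{t:net}.

\subsubsection*{1. A tail governed by an unstable direction:}
Let $d=2$ and $y=x_1/|\bx|-1/2$, and put
$$F_1=\frac{|\bx|\,p}{1/2+8y^2},\qquad F_2=\frac{|\bx|(1-p)}{1/2+8y^2},\qquad p=\frac12+y+y\Bigl(\frac1{16}-y^2\Bigr).$$
Then $3/32\le p\le29/32$, $X=y(1/16-y^2)$ and $V=\lambda(1/2+8y^2)$. The points $y=\pm1/4$ attract and $y=0$ repels, so $\alpha=\min\{\lambda,\lambda/2+1/16\}$. Since $\alpha>1$, we have
$$\alpha=\lambda/2+1/16<\lambda .$$
By Corollary \ref{c:two}, the angular density is proportional to
$$(1+16y^2)(1-16y^2)^{4\lambda-3/2},\qquad|y|<1/4 .$$

The direction of a fixed node is an urn process in the sense of \cite{HLS}. By their results it converges almost surely to a zero of $X$, and not to a repelling one. So it converges to $y=\pm1/4$, where $F_1+F_2=|\bx|$. It follows that $T_k/\log k\to1$, and every fixed node has degree $n^{1/\lambda+o(1)}$. The largest degree is $n^{1/\alpha+o(1)}$, which is larger by a power of $n$.

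Thus no node remains a hub, in contrast with linearly growing weights of a single degree \citep{BB}. Also, the product of the tail index and the almost sure growth exponent of a node is $\alpha/\lambda<1$. The scaling relation of \cite{DMS} suggests the value one.

\subsubsection*{2. Failure of regular variation with three types:}
Let $d=3$, so that $K_0$ is the simplex. In Euclidean polar coordinates $(\varrho,\vartheta)$ about its center, let $X^0$ be the smooth field
$$\dot\varrho=\varrho\,(1/100-\varrho^2),\qquad\dot\vartheta=1/100,$$
viewed as a vector in $\R^3$ with coordinate sum zero. It points strictly inward on the boundary. For small $\vep>0$, the functions
$$F_i(\bx)=x_i+\vep|\bx|X_i^0(\bx/|\bx|)$$
are therefore positive, with $X=\vep X^0$ and $V=\lambda$. The basic sets are a source, with $\alpha_\Lambda=\lambda+\vep/50$, and an attracting cycle, with $\alpha_\Lambda=\lambda$. Condition (A2) holds and the cycle is the only dominant set.

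By Theorem \ref{t:net}, after an arbitrarily small change of finitely many weights, the limiting degree law is not regularly varying, although each marginal tail is of exact order $t^{-\lambda}$. For fixed $\lambda$, hyperbolicity and dominance of the cycle persist under small smooth changes of $F$, so Theorem \ref{t:main}(iii) applies to an open set of rules.

\begin{thebibliography}{99}

\bibitem[Banerjee and Bhamidi(2021)]{BB}
{\sc S.~Banerjee {\rm and} S.~Bhamidi} (2021): Persistence of hubs in growing random networks. {\em Probab. Theory Related Fields\/} 180:891--953.

\bibitem[Bena\"{\i}m(1999)]{benaim}
{\sc M.~Bena\"{\i}m} (1999): Dynamics of stochastic approximation algorithms. In {\em S\'eminaire de Probabilit\'es XXXIII\/}. Springer, Berlin, pp. 1--68.

\bibitem[Ben-Hamou et~al.(2026)]{BBC}
{\sc A.~Ben-Hamou, N.~Broutin {\rm and} C.~Cazaux} (2026): Sublinear multi-type preferential attachment. arXiv:2611.06904.

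\bibitem[Bollob\'as et~al.(2003)]{BBCR}
{\sc B.~Bollob\'as, C.~Borgs, J.~Chayes {\rm and} O.~Riordan} (2003): Directed scale-free graphs. In {\em Proc. 14th ACM-SIAM Symposium on Discrete Algorithms\/}, pp. 132--139.

\bibitem[Bowen and Ruelle(1975)]{BR}
{\sc R.~Bowen {\rm and} D.~Ruelle} (1975): The ergodic theory of Axiom A flows. {\em Invent. Math.\/} 29:181--202.

\bibitem[Das and Resnick(2017)]{DR}
{\sc B.~Das {\rm and} S.~Resnick} (2017): Hidden regular variation under full and strong asymptotic dependence. {\em Extremes\/} 20:873--904.

\bibitem[Dorogovtsev et~al.(2000)]{DMS}
{\sc S.~Dorogovtsev, J.~Mendes {\rm and} A.~Samukhin} (2000): Structure of growing networks with preferential linking. {\em Phys. Rev. Lett.\/} 85:4633--4636.

\bibitem[Dyatlov and Guillarmou(2016)]{DG16}
{\sc S.~Dyatlov {\rm and} C.~Guillarmou} (2016): Pollicott--Ruelle resonances for open systems. {\em Ann. Henri Poincar\'e\/} 17:3089--3146.

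\bibitem[Dyatlov and Guillarmou(2018)]{DG18}
{\sc S.~Dyatlov {\rm and} C.~Guillarmou} (2018): Afterword: Dynamical zeta functions for Axiom A flows. {\em Bull. Amer. Math. Soc.\/} 55:337--342.

\bibitem[Dyatlov and Zworski(2015)]{DZ}
{\sc S.~Dyatlov {\rm and} M.~Zworski} (2015): Stochastic stability of Pollicott--Ruelle resonances. {\em Nonlinearity\/} 28:3511--3533.

\bibitem[Faure and Sj\"ostrand(2011)]{FS}
{\sc F.~Faure {\rm and} J.~Sj\"ostrand} (2011): Upper bound on the density of Ruelle resonances for Anosov flows. {\em Comm. Math. Phys.\/} 308:325--364.

\bibitem[Franchini(2017)]{franchini}
{\sc S.~Franchini} (2017): Large deviations for generalized Polya urns with arbitrary urn function. {\em Stochastic Process. Appl.\/} 127:3372--3411.

\bibitem[Guedes Bonthonneau et~al.(2020)]{GGHW}
{\sc Y.~Guedes Bonthonneau, C.~Guillarmou, J.~Hilgert {\rm and} T.~Weich} (2020): Ruelle--Taylor resonances of Anosov actions. arXiv:2007.14275.

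\bibitem[Hill et~al.(1980)]{HLS}
{\sc B.~Hill, D.~Lane {\rm and} W.~Sudderth} (1980): A strong law for some generalized urn processes. {\em Ann. Probab.\/} 8:214--226.

\bibitem[H\"ormander(1985)]{hormander}
{\sc L.~H\"ormander} (1985): {\em The Analysis of Linear Partial Differential Operators III\/}. Springer, Berlin.

\bibitem[Jan{\ss}en and Ziegenbalg(2023)]{JZ}
{\sc A.~Jan{\ss}en {\rm and} M.~Ziegenbalg} (2023): Multivariate regular variation of preferential attachment models. arXiv:2310.02785.

\bibitem[Jin and Tao(2023)]{JT}
{\sc L.~Jin {\rm and} Z.~Tao} (2023): Counting Pollicott--Ruelle resonances for Axiom A flows. arXiv:2306.02297.

\bibitem[Korevaar(2004)]{korevaar}
{\sc J.~Korevaar} (2004): {\em Tauberian Theory: A Century of Developments\/}. Springer, Berlin.

\bibitem[Ma\~n\'e(1977)]{mane}
{\sc R.~Ma\~n\'e} (1977): Quasi-Anosov diffeomorphisms and hyperbolic manifolds. {\em Trans. Amer. Math. Soc.\/} 229:351--370.

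\bibitem[Meddane(2021)]{meddane}
{\sc A.~Meddane} (2021): A Morse complex for Axiom A flows. arXiv:2107.08875.

\bibitem[Nerman(1981)]{nerman}
{\sc O.~Nerman} (1981): On the convergence of supercritical general (C-M-J) branching processes. {\em Z. Wahrsch. Verw. Gebiete\/} 57:365--395.

\bibitem[Nicosia et~al.(2014)]{NBLB}
{\sc V.~Nicosia, G.~Bianconi, V.~Latora {\rm and} M.~Barthelemy} (2014): Nonlinear growth and condensation in multiplex networks. {\em Phys. Rev. E\/} 90:042807.

\bibitem[Parry and Pollicott(1990)]{PP}
{\sc W.~Parry {\rm and} M.~Pollicott} (1990): {\em Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics\/}. Ast\'erisque 187--188.

\bibitem[Peixoto(1962)]{peixoto}
{\sc M.~Peixoto} (1962): Structural stability on two-dimensional manifolds. {\em Topology\/} 1:101--120.

\bibitem[Resnick and Samorodnitsky(2015)]{RS}
{\sc S.~Resnick {\rm and} G.~Samorodnitsky} (2015): Tauberian theory for multivariate regularly varying distributions with application to preferential attachment networks. {\em Extremes\/} 18:349--367.

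\bibitem[Rosengren(2017)]{rosengren}
{\sc S.~Rosengren} (2017): A multi-type preferential attachment tree. arXiv:1704.03256.

\bibitem[Rudas et~al.(2007)]{RTV}
{\sc A.~Rudas, B.~T\'oth {\rm and} B.~Valk\'o} (2007): Random trees and general branching processes. {\em Random Structures Algorithms\/} 31:186--202.

\bibitem[Samorodnitsky et~al.(2016)]{SRTDWW}
{\sc G.~Samorodnitsky, S.~Resnick, D.~Towsley, R.~Davis, A.~Willis {\rm and} P.~Wan} (2016): Nonstandard regular variation of in-degree and out-degree in the preferential attachment model. {\em J. Appl. Probab.\/} 53:146--161.

\bibitem[Smale(1967)]{smale}
{\sc S.~Smale} (1967): Differentiable dynamical systems. {\em Bull. Amer. Math. Soc.\/} 73:747--817.

\bibitem[Wang and Resnick(2022)]{WR22}
{\sc T.~Wang {\rm and} S.~Resnick} (2022): Asymptotic dependence of in- and out-degrees in a preferential attachment model with reciprocity. {\em Extremes\/} 25:417--450.

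\bibitem[Wang and Resnick(2024)]{WR24}
{\sc T.~Wang {\rm and} S.~Resnick} (2024): Random networks with heterogeneous reciprocity. {\em Extremes\/} 27:123--161.

\end{thebibliography}

\end{document}
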